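\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{construction}{Construction}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\diag}{diag}

\title{Perfect shuffling of finite groups with logarithmically many lazy elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A lazy element of a finite group $G$ is a random element that takes a prescribed value $g$ with a prescribed probability and is otherwise trivial. In which groups is some product of independent lazy elements exactly uniform, and how many factors does it need? Amir, Blachar, Ghosh and Vishne showed that a non-trivial quotient of odd order is an obstruction, and left open whether there are any others. We show that there are none. We also show that $O(\log|G|)$ factors suffice in every group without such a quotient, which is optimal up to the absolute constant.
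\end{abstract}

\section{Introduction}

Let $G$ be a finite group. For $g\in G$ and $p\in[0,1]$, the \emph{lazy element} $\lambda(g,p)$ is the random element
\[
\lambda(g,p)=\begin{cases} g&\text{with probability }p,\\ 1&\text{with probability }1-p.\end{cases}
\]
A \emph{lazy product of length $\ell$} is a product of $\ell$ independent lazy elements. The group $G$ is \emph{mixable} if some lazy product is exactly uniform on $G$. Its \emph{mixing length} $M(G)$ is the least length of such a product, and is infinite if there is none.

The case where $G=S_n$ and every $g$ is a transposition has been studied by Angel and Holroyd \cite{AH}, by Groenland, Johnston, Radcliffe and Scott \cite{GJRS}, and by Janzer, Johnson and Leader \cite{JJL}. General groups were taken up by Amir, Blachar, Ghosh and Vishne \cite{ABGV}. They proved that 2-groups, symmetric groups, simple alternating groups, several matrix groups and sporadic groups, and most finite Coxeter groups are mixable. They also showed that a mixable group has no non-trivial quotient of odd order. The converse was left open.

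\begin{problem}[see Amir, Blachar, Ghosh and Vishne \cite{ABGV}]\label{prob:main}
Is every finite group with no non-trivial quotient of odd order mixable? In particular, is every non-abelian finite simple group mixable?
\end{problem}

Our first result gives a positive answer.

\begin{theorem}\label{thm:char}
A finite group $G$ is mixable if and only if it has no non-trivial quotient of odd order. In this case $M(G)\le 27|G|^2$.
\end{theorem}

By the Feit--Thompson theorem, it follows that every perfect group is mixable, and hence so is every non-abelian simple group.

A lazy product of length $\ell$ has at most $2^\ell$ outcomes, so $M(G)\ge\log_2|G|$. If a small error is allowed, a classical result shows that this is the right order of magnitude (see \cite{Babai} for non-abelian groups).

\begin{theorem}[Erd\H{o}s and R\'enyi \cite{ER}]
Let $0<\eps<1/2$. Every finite group $G$ has a lazy product of length $O(\log|G|+\log(1/\eps))$ which takes each value with probability between $(1-\eps)/|G|$ and $(1+\eps)/|G|$.
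\end{theorem}

It is far from clear that anything similar should hold with $\eps=0$. Exact uniformity amounts to $|G|-1$ equations, while a product of logarithmic length has only $O(\log|G|)$ probabilities to adjust. We know of no earlier polylogarithmic bound even for dihedral groups. Our main result is that exact uniformity, whenever it is possible at all, costs only a constant factor.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that every finite group $G$ with no non-trivial quotient of odd order satisfies
\[\log_2|G|\le M(G)\le C\log_2|G|.\]
\end{theorem}

For example, the dihedral group of order $2n$ has mixing length $\Theta(\log n)$, and $\SL_n(q)$ has mixing length $\Theta(n^2\log q)$ whenever $n\ge2$ and $(n,q)\ne(2,3)$. The proof of Theorem \ref{thm:char} is short and uses no structure theory. For soluble groups, Theorem \ref{thm:main} relies on Selberg's expander theorem. The general case also uses the classification of finite simple groups.

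Our starting point is the idea with which Groenland, Johnston, Radcliffe and Scott \cite{GJRS} beat the bound $\binom n2$ for lazy transpositions. They finish with a cheap stage that symmetrises the distribution. The earlier stages may then be lopsided, since they only have to give the right total probability to each orbit of the symmetry. We use this relaxation in three ways. In general it leaves enough room for a fixed point argument, and this proves Theorem \ref{thm:char}. In a dihedral group it lets us aim for a distribution with two levels, which can be built by Euclid's algorithm. In groups of Lie type we arrange that each step has only boundedly many orbits to get right.

Section \ref{sec:prelim} collects some basic facts. Section \ref{sec:fold} contains the construction, the proof of Theorem \ref{thm:char} and the bound for dihedral groups. In Section \ref{sec:reduce} we bound the mixing length of a group in terms of its composition factors, and in Section \ref{sec:simple} we treat the simple groups and deduce Theorem \ref{thm:main}. Section \ref{sec:open} lists some remaining questions.

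\section{Preliminaries}\label{sec:prelim}

All groups are finite, and implied constants are absolute unless a subscript indicates otherwise. We identify a distribution on $G$ with an element of the group algebra $\R[G]$. Thus $\lambda(g,p)=(1-p)+pg$, and products of independent random elements correspond to products in $\R[G]$. Groups act on the left, so the rightmost factor is applied first.

Write $u_Y$ for the uniform distribution on a set $Y$. If $H$, $K$ and $HK$ are subgroups, then $u_Hu_K=u_{HK}$. In particular, $u_Hu_K=u_Ku_H=u_K$ when $H\le K$. Also $u_G\nu=\nu u_G=u_G$ for every distribution $\nu$ on $G$.

Call a group \emph{admissible} if it has no non-trivial quotient of odd order, or equivalently if it is generated by elements whose orders are powers of 2. The facts in the next lemma are essentially contained in \cite{ABGV}.

\begin{lemma}[\cite{ABGV}]\label{lem:basic}
Let $N$ be a normal subgroup of $G$.
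\begin{enumerate}[label=(\roman*)]
\item $M(G/N)\le M(G)$.
\item If $G$ is mixable, then it is admissible.
\item If $G$ acts transitively on a set, $P$ is the stabiliser of $x$, and the distribution $\mu$ sends $x$ to a uniformly random point, then $\mu u_P=u_G$.
\item If a lazy product of length $\ell$ lies in $u_N\R[G]$, then $M(G)\le M(G/N)+\ell$.
\item If $G$ is a 2-group, then $M(G)=\log_2|G|$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), project to $G/N$. If $g$ has odd order, then the eigenvalues of $\lambda(g,p)$ on $\R[G]$ have the form $1-p+p\zeta$ with $\zeta\ne-1$ a root of unity, so they are non-zero. Hence every lazy product in a non-trivial group of odd order is invertible, whereas the uniform distribution is not. With (i), this gives (ii).

In (iii), $\mu$ gives equal mass to the left cosets of $P$, and $u_P$ spreads this mass evenly over each coset. For (iv), let $\nu=u_N\nu$ be the given product and let $\mu$ be a lift of a shortest uniform lazy product in $G/N$. Then $\mu\nu=\mu u_N\nu=u_G$ by (iii). Part (v) follows from (iv) by induction, taking $N$ central of order 2.
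\end{proof}

We will need three sources of admissible groups.

\begin{lemma}\label{lem:adm}
The following groups are admissible.
\begin{enumerate}[label=(\roman*)]
\item Quasisimple groups.
\item Groups $\gen{A,g}$ where $A$ is abelian, $g$ inverts $A$ and $g^2\in A$.
\item Groups $QL$ where $Q$ is a normal $p$-subgroup, $L$ is an admissible subgroup, and either $p=2$ or $QL$ has no quotient of order $p$. For odd $p$, the last condition holds if there is no non-trivial $L$-invariant homomorphism from $Q/[Q,Q]$ to the cyclic group $C_p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) holds because non-abelian simple groups have even order. In (ii), the group is generated by the elements $ag$ with $a\in A$, and these have order dividing 4. In (iii), $L$ maps trivially to any quotient of odd order. Such a quotient is therefore an image of $Q$, and if it is non-trivial then it maps onto $C_p$.
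\end{proof}

\section{A symmetrising construction}\label{sec:fold}

The following is a version of the main construction of \cite{GJRS} for an arbitrary group.

\begin{construction}\label{constr}
Let $H$ and $K$ be subgroups of $G$. Apply the following three stages in order.
\begin{enumerate}
\item A uniformly random element of $H$.
\item A lazy product $\nu$ such that
\begin{equation}\label{eq:cond}
\nu(KgH)=\frac{|KgH|}{|G|}\qquad\text{for every }g\in G.
\end{equation}
\item A uniformly random element of $K$.
\end{enumerate}
\end{construction}

Since $u_Kgu_H$ is uniform on the double coset $KgH$, condition \eqref{eq:cond} is equivalent to $u_K\nu u_H=u_G$. Note that $\nu$ itself may be far from uniform.

\subsection{Arbitrary groups}

We show that stage 2 can be filled in whenever $H$ and $K$ generate $G$. The difficulty is that lazy products have non-negative coefficients. However, adding a multiple of $u_G$ makes any element of $\R[G]$ positive, and it does not affect whether $u_K\nu u_H$ is a multiple of $u_G$. This allows us to take a small step in any direction, much as in controllability arguments on Lie groups \cite{JS}.

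\begin{lemma}\label{lem:small}
Let $|G|=n$, and suppose that every coefficient of $y\in\R[G]$ has absolute value at most $\delta=1/(12n)$. Then some lazy product of length $n$ equals $a(1+y)+bu_G$ for real numbers $a$ and $b$.
\end{lemma}

\begin{proof}
List the elements of $G$ as $g_1,\dots,g_n$ and put $x=y+2\delta\sum_ig_i$. The coefficients of $x$ lie in $[\delta,3\delta]$. For $c\in[0,3\delta]^n$, write
\[(1+c_1g_1)\cdots(1+c_ng_n)=1+\sum_ic_ig_i+R(c).\]
If a product $g_{i_1}\cdots g_{i_j}$ has a given value, then its last factor is determined by the others. So each coefficient of $R(c)$ is non-negative and at most
\[\sum_{j\ge2}\binom n{j-1}(3\delta)^j=3\delta\big((1+3\delta)^n-1\big)\le3\delta(e^{1/4}-1)<\delta.\]
Identifying $c$ with $\sum_ic_ig_i$, we see that $c\mapsto x-R(c)$ maps the cube $[0,3\delta]^n$ continuously to itself. By Brouwer's theorem it has a fixed point, and at this point $\prod_i(1+c_ig_i)=1+x$. Dividing the $i$th factor by $1+c_i$ gives the required lazy product.
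\end{proof}

\begin{lemma}\label{lem:join}
If $G=\gen{H,K}$, then there is a lazy product of length $19|G|^2$ which satisfies \eqref{eq:cond}.
\end{lemma}

\begin{proof}
Let $\R[G]$ act on itself by left multiplication, with $G$ as an orthonormal basis. Then $u_K$ and $u_H$ act as orthogonal projections. By Jordan's lemma on pairs of projections (see \cite{Halmos}), $\R[G]$ is an orthogonal sum of lines and planes invariant under both, where on each plane $u_K$ and $u_H$ project onto two lines making an angle $\theta\in(0,\pi/2)$.

On such a plane, choose orthonormal coordinates in which these two lines are spanned by $(1,0)$ and $(\cos\theta,\sin\theta)$ respectively, and let $J$ be the rotation by $\pi/2$. Then $(u_K-u_H)^2$ acts as the scalar $\sin^2\theta$, and $u_Hu_K-u_Ku_H$ acts as $(\sin\theta\cos\theta)J$. Choose a real polynomial $f$ with
\[f(\sin^2\theta)=\frac{\pi/2-\theta}{\sin\theta\cos\theta}\]
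for each of the finitely many angles that occur, and let
\[X=f\big((u_K-u_H)^2\big)(u_Hu_K-u_Ku_H)\in\R[G].\]
This element acts as $(\pi/2-\theta)J$ on each plane of the decomposition and as zero on each line.

On each plane, $\exp(X)$ rotates the image of $u_H$ onto the kernel of $u_K$. It follows that $u_K\exp(X)u_H$ is the orthogonal projection onto the vectors fixed by both $H$ and $K$. As these subgroups generate $G$, we have $u_K\exp(X)u_H=u_G$.

Let $n=|G|$ and $y=\exp(X/(19n))-1$. The operator norm of $y$ is at most $\pi/(38n)<1/(12n)$, and this bounds its coefficients. Take the lazy product given by Lemma \ref{lem:small}, and let $\nu$ be the product of $19n$ independent copies of it. Then $\nu$ is a linear combination of $\exp(X)$ and $u_G$, so $u_K\nu u_H$ is a multiple of $u_G$. Being a distribution, it equals $u_G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:char}]
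One direction is Lemma \ref{lem:basic}(ii). If $G$ is admissible, there is a chain $1=H_0<H_1<\dots<H_k=G$ in which $H_i$ is generated by $H_{i-1}$ and a cyclic 2-group $K_i$. Applying Construction \ref{constr} in $H_i$ gives
\[M(H_i)\le M(H_{i-1})+19|H_i|^2+\log_2|K_i|\le M(H_{i-1})+20|H_i|^2.\]
The order at least doubles at each step, so $M(G)\le\frac{80}3|G|^2\le27|G|^2$.
\end{proof}

\subsection{Dihedral groups}

Let $p$ be an odd prime, and let the dihedral group $D_{2p}$ act on $\mathbb{Z}/p\mathbb{Z}$ by the maps $x\mapsto a\pm x$. If we finish with a reflection of probability $1/2$, then the distribution before it only needs the right total on each pair of points that the reflection swaps. For $p=5$, for instance, it is enough to reach probabilities proportional to $(2,2,1,0,0)$. We will see that staircases of this kind can be built very quickly. The key identity \eqref{eq:stair} below was suggested by the Kuroda identities for transmission lines and by the stepped cones of Dalmont and Kergomard \cite{DK}.

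Let $A=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and $B=\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)$. Selberg's theorem \cite{Selberg} implies that the Cayley graphs of $\SL_2(p)$ with generators $A^{\pm1},B^{\pm1}$ form a family of expanders \cite[Section 4.4]{Lubotzky}. Since $|g^{-1}Y\setminus Y|=|gY\setminus Y|$ for any element $g$ and subset $Y$, there is an absolute $\eps>0$ such that
\begin{equation}\label{eq:selberg}
|Y\cup AY\cup BY|\ge(1+\eps)|Y|
\end{equation}
whenever $Y$ contains at most half of the elements of $\SL_2(p)$.

\begin{lemma}\label{lem:dihedral}
We have $M(D_{2p})=O(\log p)$.
\end{lemma}

\begin{proof}
For $m\ge1$, let $I_m$ be the image in $\mathbb{Z}/p\mathbb{Z}$ of the counting measure on $\{0,\dots,m-1\}$. Say that a pair $(m,n)$ of positive integers is \emph{$d$-reachable} if every distribution of the form $\alpha I_m+\beta I_n$ with $\alpha,\beta\ge0$ is the image of the point $0$ under some lazy product of length $d$. The pair $(1,1)$ is $0$-reachable.

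Let $\rho$ be the reflection $x\mapsto m+n-1-x$. Then $\rho I_m=I_{m+n}-I_n$ and $\rho I_n=I_{m+n}-I_m$. For $c\in[0,1]$ this gives
\begin{equation}\label{eq:stair}
\frac{1+c\rho}{1+c}\,\big(cI_m+I_n\big)=cI_{m+n}+(1-c)I_n.
\end{equation}
The first factor on the left is a lazy element. Up to scaling, the right-hand side runs over all non-negative combinations of $I_{m+n}$ and $I_n$. So if $(m,n)$ is $d$-reachable, then $(m+n,n)$ is $(d+1)$-reachable, and by symmetry so is $(m,m+n)$. In other words, the image of the vector $(1,1)$ under any product of $d$ matrices from $\{A,B\}$ is $d$-reachable.

By \eqref{eq:selberg}, the products of length $O(\log p)$ cover more than half of $\SL_2(p)$, and so those of twice this length cover all of it. Hence some pair $(m,n)$ with $p\mid m$ is $O(\log p)$-reachable. As $I_m/m$ is then uniform, a lazy product of length $O(\log p)$ sends $0$ to a uniformly random point. The stabiliser of $0$ has order 2, so one more lazy element is enough by Lemma \ref{lem:basic}(iii).
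\end{proof}

\section{Reducing to composition factors}\label{sec:reduce}

A normal subgroup of odd order cannot be mixed on its own, so we cannot simply work along a normal series. Instead, we pay for each composition factor of odd order with at most two dihedral subgroups. Define the \emph{weight} of a simple group $S$ by
\[
w(S)=\begin{cases}
1&\text{if }S=C_2,\\
2M(D_{2p})&\text{if $S=C_p$ with $p$ odd},\\
M(\widehat S)&\text{if $S$ is non-abelian with Schur cover $\widehat S$}.
\end{cases}
\]
All weights are finite by Theorem \ref{thm:char}.

\begin{theorem}\label{thm:factors}
If $G$ is admissible, then $M(G)$ is at most the sum of the weights of its composition factors, counted with multiplicity.
\end{theorem}

\begin{proof}
We use induction on $|G|$, and may assume $G\ne1$. By Lemma \ref{lem:basic}(iv), it is enough to find a normal subgroup $N\ne1$ and a lazy product in $u_N\R[G]$ whose length is at most the total weight of the composition factors of $N$.

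If $G$ has a non-trivial normal 2-subgroup, we take this as $N$. Next suppose that $G$ has components (subnormal quasisimple subgroups) $L_1,\dots,L_k$, where $k\ge1$. These commute with one another and their product $N$ is normal, so $u_N=u_{L_1}\cdots u_{L_k}$. The simple groups $S_i=L_i/Z(L_i)$ are the non-abelian composition factors of $N$, and $M(L_i)\le w(S_i)$ because $L_i$ is a quotient of $\widehat{S_i}$. So we are done in this case too.

In the remaining case, the generalised Fitting subgroup of $G$ is nilpotent of odd order. It contains its own centraliser \cite[Section 31]{Aschbacher}. Since $G$ has even order, it contains an involution $z$, and $z$ fails to centralise some normal $p$-subgroup of $G$ with $p$ odd. Let $R$ be minimal among the normal $p$-subgroups of $G$ that are not centralised by $z$. Let $D$ be the subgroup generated by the conjugates of $z$, and let $I$ be the set of non-identity elements of $R$ that are inverted by some conjugate of $z$.

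If $r\in R$ does not commute with $z$, then $r^{-1}zrz$ is a non-identity element of $R$ inverted by $z$. So $\gen I$ is a normal subgroup of $G$ which is not centralised by $z$, and therefore $\gen I=R$. If $v\in I$ is inverted by the conjugate $z'$, then $v^2=(vz'v^{-1})z'\in D$. As $v$ has odd order, we get $R\le D$.

By minimality, the Frattini subgroup $\Phi(R)$ is centralised by $z$. Being normal in $G$, it is centralised by every conjugate of $z$, so $\Phi(R)\le Z(D)$. For $v$ and $z'$ as above, the element $v^p\in\Phi(R)$ is both inverted and centralised by $z'$. Hence $v^p=1$ and $\gen{v,z'}\cong D_{2p}$. There are now two cases.

\emph{Case 1: $R$ is abelian.} Then $R$ is a vector space over $\F_p$, and we take $N=R$. Let $z_1,\dots,z_k$ be the conjugates of $z$, let $R_j$ be the $(-1)$-eigenspace of $z_j$ on $R$, and put $N_j=R_1\cdots R_j$. Then $N_0=1$ and $N_k=R$. Since $z_j$ acts trivially on $R/R_j$, it normalises $N_j$.

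Suppose that we have a lazy product $\nu=u_{N_{j-1}}\nu$, and that $N_j\ne N_{j-1}$. Choose $v_1,\dots,v_d\in R_j$ giving a basis of $N_j/N_{j-1}$, and put $H_i=\gen{v_i,z_j}$. We have $u_{H_i}=u_{\gen{z_j}}u_{\gen{v_i}}$, and all of these factors commute, so
\[u_{H_1}\cdots u_{H_d}\,\nu=u_{\gen{z_j}}u_{N_j}\nu=u_{N_j}u_{\gen{z_j}}\nu.\]
Starting from $\nu=1$, we obtain a lazy product in $u_R\R[G]$ of length $M(D_{2p})\dim R$.

\emph{Case 2: $R$ is not abelian.} We take $N=[R,R]$, which lies in $\Phi(R)$ and so is central in $D$. In particular, the commutator map on $R$ is multiplicative in each variable. So $N$ is a vector space over $\F_p$, with a basis consisting of elements $c=v^{-1}y^{-1}vy$ with $v,y\in I$.

Given such an element $c$, let $H=\gen{v,z'}$, where $z'$ is a conjugate of $z$ inverting $v$, and let $H^y=y^{-1}Hy$. These are dihedral subgroups of $D$ which contain the commuting elements $v$ and $vc$ respectively. Hence
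\[u_Hu_{H^y}=u_Hu_{\gen v}u_{\gen{vc}}u_{H^y}=u_Hu_{\gen{v,c}}u_{H^y}\in u_{\gen c}\R[D].\]
Each $u_{\gen c}$ is central in $\R[D]$. Multiplying over the basis therefore gives a lazy product in $u_N\R[D]$ of length $2M(D_{2p})\dim N$.
\end{proof}

Combining this with Lemma \ref{lem:dihedral} gives the following, which includes Theorem \ref{thm:main} for soluble groups.

\begin{corollary}\label{cor:soluble}
Let $G$ be admissible. If $G$ is soluble, then $M(G)=O(\log|G|)$. If $G$ has exactly one non-abelian composition factor $S$, then
\[M(G)\le w(S)+O\big(\log(|G|/|S|)\big).\]
\end{corollary}

\section{Simple groups}\label{sec:simple}

It remains to show that $w(S)=O(\log|S|)$ for non-abelian simple groups $S$. The structural facts quoted in this section are standard, and can be found in \cite{GLS,KL,Wilson}. We begin with the alternating groups. These were treated in \cite{ABGV}, and we include a short argument for completeness.

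\begin{lemma}\label{lem:alt}
For $n\ge5$ we have $w(A_n)=O(n\log n)$.
\end{lemma}

\begin{proof}
Let $n\ge6$ and choose $a=2^k$ with $a\le n<2a$. Identify $\{1,\dots,a\}$ with $\F_2^k$ and let $K$ be its group of translations. As $k\ge2$, we have $K\le A_n$. Choose $g\in A_n$ so that the image of $\{1,\dots,a\}$ contains $a+1,\dots,n$. Then $u_K\lambda(g,a/n)u_K$ sends the point $1$ to each of $a+1,\dots,n$ with probability $1/n$, and to each of $1,\dots,a$ with equal probability. By Lemma \ref{lem:basic}, $M(A_n)\le M(A_{n-1})+2k+1$. Finally, $A_n$ has Schur multiplier of order 2 for $n\ge8$, so $w(A_n)\le M(A_n)+1$ for these $n$.
\end{proof}

\subsection{Groups of Lie type of bounded rank}

A parabolic subgroup $P$ is often not mixable. The next lemma shows that it is enough for $u_P$ to appear in the middle of a short lazy product. It should be compared with the use of representations and of 2-transitive actions in \cite{ABGV}.

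\begin{lemma}\label{lem:gelfand}
Let $P$ be a proper subgroup of $G$ with at most five double cosets, each of which is closed under inversion. Suppose that a lazy product $\nu$ of length $\ell$ equals $\alpha u_P\beta$ for some $\alpha,\beta\in\R[G]$. Then $M(G)\le8\ell+8$.
\end{lemma}

\begin{proof}
Let $V$ be a non-trivial irreducible real representation of $G$, with an invariant inner product. Then $u_P$ acts as the orthogonal projection onto the fixed space $V^P$. If $V^P=0$, then $\nu$ annihilates $V$.

Suppose that $V^P\ne0$. Since $u_Pgu_P=u_Pg^{-1}u_P$ for all $g$, the algebra $u_P\R[G]u_P$ acts on $V^P$ by symmetric operators. These must commute, so they have a common eigenvector $v$, and then $V^P=u_P\R[G]v=\R v$.

Define a linear functional $\varphi$ on $\R[G]$ by $u_P\beta x\alpha v=\varphi(x)v$. Since $\varphi(u_G)=0$, there are $g,h\in G$ with $\varphi(g)\ge0\ge\varphi(h)$. So $\varphi$ vanishes at
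\[x=(1-p)g+ph=\lambda(g,1)\lambda(g^{-1}h,p)\]
for some $p\in[0,1]$. The lazy product $\nu x\nu$ then annihilates $V$, and it has length $2\ell+2$.

The irreducible representations with $V^P\ne0$ are those that occur in $\R[G/P]$. This module has an endomorphism algebra of dimension at most five, so between one and four of them are non-trivial. Multiplying the corresponding lazy products gives a distribution that annihilates every non-trivial irreducible representation, and this distribution must be $u_G$.
\end{proof}

By the rank of a group of Lie type we mean the rank of its $BN$-pair.

\begin{lemma}\label{lem:bounded}
If $S$ is a simple group of Lie type of rank $r$, then $w(S)=O_r(\log|S|)$.
\end{lemma}

\begin{proof}
We use induction on $r$. Since all weights are finite, we may ignore finitely many groups of each rank, and so assume that the field is large. Then $G=\widehat S$ is the universal group of Lie type associated with $S$. Let $p$ be the characteristic, let $B=UT$ be a Borel subgroup, and let $W=N/T$ be the Weyl group. For each simple reflection $s$, the root subgroup $U_s$ and its opposite generate a universal group $L_s$ of rank one, which contains a representative $n_s\in N$ of $s$. The torus $T$ is the product of the subgroups $T\cap L_s$.

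Suppose first that $r=1$. Then $B$ has two double cosets, so by Lemma \ref{lem:gelfand} we need a lazy product of the form $\alpha u_B\beta$ of length $O(\log|G|)$. By Corollary \ref{cor:soluble}, we may use boundedly many factors $u_Y$ with $Y$ soluble and admissible. The group $G$ is one of $\SL_2(q)$, ${}^2B_2(q)$, ${}^2G_2(q)$ and $\SU_3(q)$. In the first three families $n_s$ inverts $T$, so $N$ is soluble and admissible by Lemma \ref{lem:adm}(ii).

\begin{itemize}
\item If $q$ is even and $G$ is $\SL_2(q)$ or ${}^2B_2(q)$, then $U$ is a 2-group and we use $u_Uu_N=u_Bu_N$.

\item If $G={}^2G_2(q)$, then the involution $h\in T$ inverts $U/[U,U]$. So $U\gen h$ is admissible by Lemma \ref{lem:adm}(iii), and we use $u_{U\gen h}u_N=u_Bu_N$.

\item Let $G=\SL_2(q)$ with $q$ odd, and identify $U$ with the additive group of $\F_q$. The orbits of $T$ on $U$ are $\{0\}$, the non-zero squares and the non-squares. Choose a non-zero square $a$ and a non-square $b$ such that $a+b$ is a non-square, which is possible for $q\ge5$. The lazy product
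\[\nu=\lambda\Big(b,\frac{q-1}{2q}\Big)\,\lambda\Big(a,\frac{q-1}{q+1}\Big)\]
gives the three orbits probabilities $\frac1q$, $\frac{q-1}{2q}$ and $\frac{q-1}{2q}$. This is condition \eqref{eq:cond} for the group $B$ with $H=K=T$, so $u_T\nu u_T=u_B$. We use $u_N\nu u_N=u_Nu_Bu_N$.

\item Let $G=\SU_3(q)$, with the antidiagonal Hermitian form. Then $T$ consists of the matrices $\diag(a,a^{q-1},a^{-q})$ with $a\in\F_{q^2}^\times$, and $n_s$ may be taken to be an involution acting by $a\mapsto a^{-q}$. Write $T=T_0\times T_-\times T_+$, where $T_0$ is a 2-group and $T_\pm$ has odd order dividing $q\pm1$.

The group $UT_0$ is admissible, since for odd $q$ the element $\diag(-1,1,-1)$ inverts $U/[U,U]$. The group $Y_-=T_-\gen{n_s}$ is dihedral. The elements of $T_+$ act as scalars on the non-degenerate plane spanned by the first and third basis vectors, so they are diagonal in some orthonormal basis. Let $Y_+$ be the soluble group of all elements of $G$ that are monomial in this basis. It is generated by two copies of the monomial subgroup of $\SU_2(q)$, and so it is admissible by Lemma \ref{lem:adm}(ii). As $T_\pm\le Y_\pm$, we may use
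\[u_{Y_-}u_{UT_0}u_{Y_+}=u_{Y_-}u_Bu_{Y_+}.\]
\end{itemize}

Now let $r\ge2$. The group $W$ acts transitively on the vertices of the polytope shown below. In each case the stabiliser of a vertex is transitive on the vertices at any given distance from it.
\begin{center}
\begin{tabular}{llll}
\hline
$W$&Polytope&Stabiliser&Orbit sizes\\
\hline
$I_2(m)$, $m\le8$&$m$-gon&$A_1$&at most five orbits\\
$A_r$&simplex&$A_{r-1}$&$1,r$\\
$B_r$, $D_r$&cross-polytope&$B_{r-1}$, $D_{r-1}$&$1,2r-2,1$\\
$F_4$&24-cell&$B_3$&$1,8,6,8,1$\\
$E_6$&$2_{21}$&$D_5$&$1,16,10$\\
$E_7$&$3_{21}$&$E_6$&$1,27,27,1$\\
$E_8$&$4_{21}$&$E_7$&$1,56,126,56,1$\\
\hline
\end{tabular}
\end{center}
The stabiliser of a suitable vertex is a standard parabolic subgroup $W_J$, where $J$ is connected and consists of all simple reflections except one, say $t$. Let $P$ be the corresponding parabolic subgroup of $G$. By the Bruhat decomposition, the double cosets of $P$ correspond to those of $W_J$, and hence to distances in the polytope. So there are at most five of them, and each is closed under inversion.

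We have $P=QLT$, where $Q$ is the unipotent radical and $L=\gen{L_s:s\in J}$ is a quasisimple group of Lie type of rank $r-1$. We claim that $QL$ is admissible. By Lemma \ref{lem:adm}(iii), we need only show for odd $p$ that every homomorphism $\chi\colon QL\to C_p$ is trivial. Certainly $\chi$ is trivial on $L$. Over a large field, the commutator relations imply that $[U,U]$ contains every non-simple positive root subgroup (see \cite{Howlett}). As $U\le QL$, these subgroups lie in the kernel of $\chi$. The only other root subgroup of $Q$ is $U_t$. If $s\in J$ is adjacent to $t$, then $n_s\in L$ conjugates $U_t$ to a non-simple positive root subgroup. So $\chi$ is trivial on $U_t$ as well, which proves the claim.

By Corollary \ref{cor:soluble} and induction, both $M(QL)$ and $M(L_t)$ are $O_r(\log|G|)$. Since $P=QL(T\cap L_t)$, we have $u_{QL}u_{L_t}=u_Pu_{L_t}$, and Lemma \ref{lem:gelfand} completes the proof.
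\end{proof}

\subsection{Classical groups of large rank}

The constant in Lemma \ref{lem:bounded} may grow exponentially with $r$. To avoid this loss, we adapt the sweeping constructions for lazy transpositions \cite{AH,GJRS}. Probability is passed along a sequence of cells, and after each move a small subgroup evens it out.

Let $V$ be a space of dimension $n$ over $\F_q$, with either no form or a non-degenerate symplectic, Hermitian or quadratic form. (For quadratic forms in odd dimension we take $q$ odd.) Let $G(V)$ be the corresponding group $\SL(V)$, $\Sp(V)$, $\SU(V)$ or $\Omega(V)$, and let $S(V)$ be its quotient by its centre. By a \emph{point} we mean a singular 1-dimensional subspace, where every subspace counts as singular if there is no form. We use the following facts, which hold for $n\ge11$.
\begin{enumerate}[label=(\alph*)]
\item $G(V)$ is transitive on points. It is a quotient of the Schur cover of $S(V)$ by a subgroup of order at most 2.
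\item The stabiliser $K(V)$ of a non-zero singular vector $e$ has the form $Q\rtimes G(V')$. Here $V'$ is a space of the same kind, of dimension $n-1$ if there is no form and $n-2$ otherwise, and $G(V')$ is quasisimple. The group $Q$ is unipotent of order at most $q^n$. For odd $q$, the quotient $Q/[Q,Q]$ is the natural module for $G(V')$ or its dual.
\item If there is a form, then $K(V)$ has three orbits on points: $\gen e$ itself, the other points perpendicular to $e$, and the points not perpendicular to $e$.
\end{enumerate}
By (b) and Lemma \ref{lem:adm}, the group $K(V)$ is admissible. So Corollary \ref{cor:soluble} gives
\begin{equation}\label{eq:stab}
M(K(V))\le w(S(V'))+O(n\log q).
\end{equation}

\begin{lemma}\label{lem:sweep}
Let $n\ge15$. Then $M(G(V))\le M(K(V))+O(n\log q)$.
\end{lemma}

\begin{proof}
If there is no form, let $m=n$ and let $e_1,\dots,e_m$ be a basis of $V$. Otherwise, write
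\[V=\gen{e_1,f_1}\perp\dots\perp\gen{e_m,f_m}\perp V_0,\]
where the $(e_i,f_i)$ are hyperbolic pairs and $\dim V_0\in\{9,10\}$. In both cases $m\ge3$. Put $E_i=\gen{e_1,\dots,e_i}$. We regard the perfect group $\SL(E_m)$ as a subgroup of $G(V)$; if there is a form, it acts dually on $\gen{f_1,\dots,f_m}$ and trivially on $V_0$.

We divide the set $\mathcal X$ of points into \emph{cells}. Let $X_i$ consist of the points in $E_i$ but not in $E_{i-1}$. If there is a form, let $X_*$ consist of the points in $E_m^\perp$ but not in $E_m$, and let $X_i'$ consist of the points in $E_{i-1}^\perp$ but not in $E_i^\perp$. Order the cells as
\[X_1,\dots,X_m,\ X_*,\ X_m',\dots,X_1',\]
stopping at $X_m$ if there is no form. Say that a distribution on $\mathcal X$ has \emph{reached} a cell $Y$ if each point in an earlier cell has mass $1/|\mathcal X|$ and all the remaining mass is spread evenly over $Y$. The point mass at $\gen{e_1}$ has reached $X_1$, and a distribution that has reached the last cell is uniform. We advance using two kinds of step, each of length $O(\log q)$.

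\emph{From $X_i$ to $X_{i+1}$, or from $X_{i+1}'$ to $X_i'$, where $i<m$.} Call the two cells $Y$ and $Y^+$, and let $Z$ be the union of the cells before $Y$. We define some elements of $\SL(E_m)$, each fixing the basis vectors that are not mentioned. For $a\in\F_q$, let $x(a)$ send $e_{i+1}$ to $e_{i+1}+ae_i$. Let $g$ send $e_i$ to $e_{i+1}$ and $e_{i+1}$ to $-e_i$. Let $h$ negate $e_i$ and one vector $e_j$ with $j\notin\{i,i+1\}$.

The group $K$ generated by $h$ and the $x(a)$ has order at most $2q$, and $h$ inverts each $x(a)$. So $M(K)=O(\log q)$ by Lemma \ref{lem:adm}(ii) and Corollary \ref{cor:soluble}. The group $K$ preserves every $E_j$, and hence every cell. The element $g$ preserves $Z$, which is the set of points of $E_{i-1}$ in the first case and of $E_{i+1}^\perp$ in the second.

We claim that the sets $x(a)gY$ with $a\in\F_q$ partition $Y^+$. In the first case, $x(a)gY$ consists of the points $\gen{e_{i+1}+ae_i+y}$ with $y\in E_{i-1}$, and the claim is clear. In the second case, it consists of the points of $X_i'$ perpendicular to $e_{i+1}+ae_i$. A point of $X_i'$ is not perpendicular to $e_i$, so it has this property for exactly one $a$.

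It follows that $u_K\lambda(g,p)$ fixes the counting measure on $Z$ and sends $u_Y$ to $(1-p)u_Y+pu_{Y^+}$. We choose $p$ so that mass $|Y|/|\mathcal X|$ stays on $Y$.

\emph{From $X_m$ to $X_m'$.} Let $V_1=\gen{e_m,f_m}\perp V_0$. The subgroup $G(V_1)$ of $G(V)$ fixes $E_{m-1}$ pointwise, so it does not disturb the earlier cells. The points of $X_m\cup X_*\cup X_m'$ are the points $\gen{v+y}$ with $v\in V_1$ non-zero and singular and $y\in E_{m-1}$. The map $\gen{v+y}\mapsto\gen v$ commutes with $G(V_1)$ and has fibres of equal size. Under this map, the three cells are the preimages of the three orbits in (c) of the stabiliser $K(V_1)$ of $e_m$.

It is therefore enough to send $\gen{e_m}$ to these three orbits with any prescribed positive probabilities $a_1,a_2,a_3$, and then apply $u_{K(V_1)}$. Choose $g\in G(V_1)$ with $g\gen{e_m}=\gen{f_m}$. Let $e'\in V_0$ be non-zero and singular. By (c), applied to $f_m$, some $h\in G(V_1)$ fixes $f_m$ and sends $\gen{e_m}$ to $\gen{e_m+e'}$. The lazy product
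\[\lambda\Big(h,\frac{a_2}{a_1+a_2}\Big)\lambda(g,a_3)\]
sends $\gen{e_m}$ to $\gen{e_m}$, $\gen{e_m+e'}$ and $\gen{f_m}$ with probabilities $a_1$, $a_2$ and $a_3$, as required. Moreover, $M(K(V_1))=O(\log q)$ by \eqref{eq:stab} and Lemma \ref{lem:bounded}.

Together the steps give a lazy product $\mu$ of length $O(n\log q)$ which sends $\gen{e_1}$ to a uniformly random point. Let $P$ be the stabiliser of this point, and take $K(V)$ to be the stabiliser of the vector $e_1$. Then $P$ is the product of $K(V)$ and the group of elements $\diag(a,a^{-1},1,\dots,1)$ of $\SL(E_m)$. These elements lie in the monomial subgroup $H$ of $\SL(E_2)$, and $M(H)=O(\log q)$ by Lemma \ref{lem:adm}(ii) and Corollary \ref{cor:soluble}. The lemma follows, since
\[\mu\,u_{K(V)}u_H=\mu\,u_Pu_H=u_{G(V)}.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The lower bound was noted in the introduction. The orders of the composition factors of $G$ multiply to $|G|$. So, by Theorem \ref{thm:factors}, it is enough to show that $w(S)=O(\log|S|)$ for every simple group $S$.

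For cyclic groups this follows from Lemma \ref{lem:dihedral}, and for alternating groups from Lemma \ref{lem:alt}. The sporadic groups and the Tits group are finitely many groups of finite weight. Lemma \ref{lem:bounded} covers the exceptional groups of Lie type and the classical groups of dimension at most 14.

By the classification, only the groups $S(V)$ with $n=\dim V\ge15$ remain. For these, (a), Lemma \ref{lem:sweep} and \eqref{eq:stab} give
\[w(S(V))\le1+M(G(V))\le w(S(V'))+O(n\log q).\]
We iterate until the dimension is at most 14 and then apply Lemma \ref{lem:bounded}. This gives $w(S(V))=O(n^2\log q)=O(\log|S(V)|)$.
\end{proof}

\section{Open problems}\label{sec:open}

Theorem \ref{thm:main} determines every mixing length up to a constant factor, but the constant given by our proof is large. We do not know whether the counting bound is asymptotically correct, even for dihedral groups.

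\begin{problem}
What is $\limsup M(G)/\log_2|G|$ as $|G|\to\infty$ through mixable groups?
\end{problem}

For soluble groups, all the probabilities in our construction are rational. In general we use Theorem \ref{thm:char} for finitely many groups, and there the probabilities come from a fixed point theorem.

\begin{problem}
Can every mixable group be mixed using only rational probabilities?
\end{problem}

Finally, without the classification we only obtain the quadratic bound of Theorem \ref{thm:char}. A more efficient way of filling in stage 2 of Construction \ref{constr} would lead to a polylogarithmic bound by the same short argument.

\begin{problem}
If $G=\gen{H,K}$, can condition \eqref{eq:cond} always be met by a lazy product of length $(\log|G|)^{O(1)}$?
\end{problem}

\end{document}
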